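\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\newcommand{\Pc}{\mathcal P}
\newcommand{\Q}{\mathcal Q}\newcommand{\Sc}{\mathcal S}\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}\newcommand{\Oc}{\mathcal O}
\newcommand{\unit}{\mathbf 1}\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\ad}{\mathrm{ad}}
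\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Clifford theory for normal subcategories]{Clifford theory for normal subcategories of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Clifford theorem for module categories over a finite tensor category, in any characteristic, relative to any normal tensor subcategory, that is, any subcategory generated by central objects. No grading is assumed. Normality is also necessary if the theorem is to hold for bimodule categories. We classify the indecomposable exact module categories by commutative algebras, one obstruction and a Picard group. We prove that the adjoint subcategory of an exact factorization is a Deligne product, so that the theory applies to every exact sequence of finite tensor categories.
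\end{abstract}

\maketitle

\section{Introduction and main results}

{\bf 1.} Let $\C$ be a fusion category graded by a finite group $G$, and let $\M$ be an indecomposable module category. Galindo \cite[Theorem 1.1]{G} proved that $G$ permutes transitively the $\C_e$-summands of $\M$, and that $\M$ is induced from the stabilizer of a summand. Meir and Musicantov \cite{MM} classified these module categories by obstruction theory. Mej\'ia Casta\~no and Mombelli \cite{MCM} treated finite tensor categories graded by a finite group. There are parallel results for equivariantizations \cite{GM,MN}, for coherent sheaves on finite group schemes \cite{Ge1}, and for Deligne products of fusion categories \cite{DNO}.

Each of these results uses the special form of $\C$. In this paper we remove the grading altogether, and we determine which subcategories can take the place of $\C_e$.

\smallbreak
{\bf 2.} Let $\C$ be a finite tensor category over an algebraically closed field of any characteristic, and let $F:\Z(\C)\to\C$ be the forgetful functor. We call a tensor subcategory $\D\subset\C$ \emph{normal} if each of its objects is a subquotient of an object of $\D$ that lifts to $\Z(\C)$. Trivial components of gradings are normal. So are factors of Deligne products, the subcategories given by normal Hopf subalgebras, and all tensor subcategories of a braided category (Example \ref{ex normal}). The role of the grading group is played by the centralizer
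\[\E=F^{-1}(\D)'\subset\Z(\C),\]
which is $\Rep G$ in the graded case.

Let $\M$ be an indecomposable exact $\C$-module category. A \emph{$\D$-constituent} of $\M$ is a minimal non-zero $\D$-submodule category. The full center of $\M$ is a commutative algebra $L_\M\in\Z(\C)$ acting on $\M$. Its largest subobject lying in $\E$ is a subalgebra $A_\M$, which we call the \emph{inertia algebra}.

A \emph{point} of $A=A_\M$ is a quotient $K$ of the algebra $F(A)$ by a maximal right ideal. The \emph{fiber} $\M[K]$ consists of the objects on which $A$ acts through $K$. The \emph{inertia category} $\Sc(A,K)$ is the tensor category of $K$-bimodules in $\C$ on which the two actions of $A$ agree. Both $\Sc(A,K)$ and the category $\C_K$ of right $K$-modules depend only on $(A,K)$. The details are in Section \ref{sec induced}.

\smallbreak
{\bf 3.} The first main result is the following Clifford theorem.

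\begin{teor}\label{thm clifford}
Let $\D$ be a normal tensor subcategory of a finite tensor category $\C$. Let $\M$ be an indecomposable exact $\C$-module category and let $A=A_\M$. Then:
\begin{enumerate}
\item The map $K\mapsto\M[K]$ is a bijection from the points of $A$ to the $\D$-constituents of $\M$. Each constituent is an indecomposable exact $\D$-module category, and each simple object of $\M$ lies in exactly one of them.
\item The constituents are conjugate. For any points $K$ and $K'$, the category $\C_{K'}[K]$ is an invertible $(\Sc(A,K),\Sc(A,K'))$-bimodule category, and
\[\M[K]\cong\C_{K'}[K]\boxtimes_{\Sc(A,K')}\M[K'].\]
\item Let $\N=\M[K]$ and $\Sc=\Sc(A,K)$. The action of $\D$ on $\N$ extends, along a tensor functor $\D\to\Sc$, to an action of $\Sc$, and
\[\M\cong\C_K\boxtimes_\Sc\N\]
as $\C$-module categories. Moreover $\FPdim\Sc=\FPdim\C/\FPdim A$.
\end{enumerate}
\end{teor}

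For a $G$-grading, $A$ is the algebra of functions on some $G/\Gamma$, its points are the cosets, and $\Sc=\C_\Gamma$ at the base point. This gives back Galindo's theorem, and extends it to gradings by finite group schemes (Corollary \ref{cor schemes}).

\smallbreak
{\bf 4.} One would like to drop normality as well. The second main result shows that this is impossible, even for a much weaker conclusion. Say that $\M$ is \emph{induced from} a subcategory $\N$ if there exist:
\begin{itemize}
\item a finite tensor category $\Sc$ over which $\N$ is an indecomposable exact module category;
\item a $(\C,\Sc)$-bimodule category $\K$ and an object $\kappa\in\K$;
\item a $\C$-module equivalence $\K\boxtimes_\Sc\N\cong\M$ that takes $\kappa\boxtimes-$ to the inclusion of $\N$.
\end{itemize}

\begin{teor}\label{thm converse}
For a tensor subcategory $\D\subset\C$ the following are equivalent:
\begin{enumerate}
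\item $\D$ is normal.
\item For every finite tensor category $\B$, every indecomposable exact $\C\boxtimes\B$-module category is induced from each of its $\D$-constituents.
\item The $\C\boxtimes\C^{\rev}$-module category $\C$ is induced from $\D$.
\end{enumerate}
\end{teor}

The necessity is proved using a bimodule category. We do not claim that left $\C$-module categories alone always detect normality, although the conclusion does fail for them in general (Example \ref{ex S3}).

\smallbreak
{\bf 5.} The third main result is a classification. Let $\E$ be any tensor subcategory of $\Z(\C)$, for instance the one attached to $\D$. An algebra is a \emph{division algebra} if it is simple as a right module over itself. Call a commutative division algebra $H\in\Z(\C)$ \emph{split} if it is generated by its largest subobjects $A\in\E$ and $B\in\E'$. Such an algebra is a relative tensor product of $A$ and $B$ (Lemma \ref{lem split}).

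Write $\E_H$ for the braided category of local $A$-modules in $\E$. For each point $K$ of $H$ there is a canonical braided functor $\tilde\alpha:\E_H\to\Z(\Sc(H,K))$. Every $\M$ determines a split algebra, namely the subalgebra $H_\M\subset L_\M$ generated by the largest subobjects of $L_\M$ in $\E$ and in $\E'$.

\begin{teor}\label{thm classification}
Let $H$ be a split algebra and let $K$ be a point of $H$.
\begin{enumerate}
\item There is an indecomposable exact $\C$-module category $\M$ with $H_\M\cong H$ if and only if some braided equivalence $\Z(\Sc(H,K))\cong\Z(\E_H)$ carries $\tilde\alpha$ to the standard embedding of $\E_H$.
\item In that case, the choice of one pair $(\M,\,H\xrightarrow{\sim}H_\M)$ identifies the equivalence classes of all such pairs with the Picard group $\Pic(\E_H)$. The equivalence classes of module categories with $H_\M\cong H$ are the orbits of $\Aut(H)$ on this set.
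\end{enumerate}
\end{teor}

\smallbreak
{\bf 6.} Kernels of exact sequences in the sense of Etingof and Gelaki \cite{EG} need not be normal. However, every such extension is Morita equivalent to an exact factorization \cite{Ge2,BG}, and the last main result brings exact factorizations within the theory. Let $\C_\ad$ be the tensor subcategory generated by the end $\int_{X\in\C}X\otimes X^*$. For a fusion category it is the usual adjoint subcategory.

\begin{teor}\label{thm factorization}
Let $\C=\D_1\bullet\D_2$ be an exact factorization of finite tensor categories. Then the tensor product induces a tensor equivalence
\[(\D_1)_\ad\boxtimes(\D_2)_\ad\cong\C_\ad,\]
and $\C_\ad$ is the trivial component of a faithful grading of $\C$ by a finite group scheme.
\end{teor}

For fusion categories, M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} proved this at the level of fusion rules. Etingof, Nikshych and Ostrik \cite{ENO} proved that a twisted Deligne product of semisimple tensor categories with trivial universal grading groups is an ordinary Deligne product. Theorem \ref{thm factorization} requires finiteness, but neither semisimplicity nor any condition on the universal gradings.

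\smallbreak
{\bf 7.} Several earlier ideas are essential here. The full center is studied in \cite{Dav}, and gradings are described through $\Rep G\subset\Z(\C)$ in \cite{GNN}. The correspondence between subalgebras of the canonical algebra and tensor subcategories is due to Davydov, M\"uger, Nikshych and Ostrik \cite[Theorem 4.10]{DMNO} for fusion categories, and to Shimizu and Yadav \cite{SY2} in general. Theorem \ref{thm classification} is modelled on \cite[Theorem 3.6]{DNO}, which covers the case where $\C$ is fusion and $\E$ is non-degenerate. Outside the semisimple case we rely on the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact.

\smallbreak
{\bf 8.} Section 2 fixes notation. Section 3 develops induction with respect to a commutative algebra in the center. Theorems \ref{thm clifford} and \ref{thm converse} are proved in Section 4, Theorem \ref{thm classification} in Section 5, and Theorem \ref{thm factorization} in Section 6.

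\section{Preliminaries}

The field $k$ is algebraically closed. Tensor categories and module categories are finite, and functors are $k$-linear and right exact. A \emph{subcategory} is always full and closed under finite direct sums and subquotients.

For a functor $\Phi$, we write $\Phi(\A)$ for the smallest subcategory containing all $\Phi(X)$ with $X\in\A$. We call $\Phi$ \emph{surjective} if this is the whole target. We write $X\cap\A$ for the largest subobject of $X$ in $\A$, and $\langle X\rangle$ for the tensor subcategory generated by $X$. If $X$ is an algebra and $\A$ is a tensor subcategory, then $X\cap\A$ is a subalgebra.

\subsection{Tensor categories and module categories}
We use the following facts from \cite[Chapters 6 and 7]{EGNO} and \cite{DSS}.

\smallbreak
(F1) A tensor functor $\Phi:\A\to\B$ is exact and faithful. If it is fully faithful, it is an equivalence onto a tensor subcategory. A proper tensor subcategory has smaller Frobenius--Perron dimension. If $\Phi$ is surjective with right adjoint $I$, then $\Phi$ preserves projectives, every object of $\B$ is a quotient of some $\Phi(X)$, and $\FPdim I(\unit)=\FPdim\A/\FPdim\B$.

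\smallbreak
(F2) Every $\C$-module category is equivalent to $\C_R$ for some algebra $R$. Let $\M$ be indecomposable and exact. Module functors out of $\M$ are exact, and the non-zero ones are faithful. If $0\neq m\in\M$, then every object of $\M$ is a quotient of some $X\otimes m$, and $\M\cong\C_R$ for $R=\underline{\End}(m)$.

\smallbreak
(F3) For such $\M$, let $\Pc=\C^*_\M$ be $\Fun_\C(\M,\M)$ with reversed composition. Thus $\Pc$ acts on $\M$ on the right, and $\Pc={}_R\C_R$ when $\M=\C_R$. It is a tensor category with $\FPdim\Pc=\FPdim\C$. The category $\M$ is indecomposable and exact over $\Pc$, with dual $\C$. The constructions $\M\boxtimes_\Pc-$ and $\Fun_\C(\M,-)$ are inverse bijections between indecomposable exact module categories over $\Pc$ and over $\C$. For an algebra $T\in\Pc$, the category $\M\boxtimes_\Pc\Pc_T$ is the category $\M_T$ of $T$-modules in $\M$. Passing to dual categories exchanges embeddings and surjective tensor functors.

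\subsection{The center}
Put $\Z=\Z(\C)$. We denote half-braidings by $\sigma^V_X:V\otimes X\to X\otimes V$ and the braiding by $c_{V,W}=\sigma^V_W$. We often omit $F$ from the notation. The centralizer $\Q'$ of a tensor subcategory $\Q\subset\Z$ consists of the objects $W$ with $c_{V,W}c_{W,V}=\id$ for all $V\in\Q$. It is a tensor subcategory, and $\Q''=\Q$ by \cite{Sh}.

The category $\Z$ is the dual of $\C\boxtimes\C^{\rev}$ with respect to $\C$. For $\M$ indecomposable and exact, the tensor functor
\[F_\M:\Z\to\C^*_\M,\qquad V\mapsto V\otimes-,\]
is surjective and lifts to a braided equivalence $\Z\cong\Z(\C^*_\M)$ \cite{Sch}. The half-braiding of $F_\M(V)$ with a module functor is the module structure of that functor.

Let $I_\M$ be the right adjoint of $F_\M$. The \emph{full center} $L_\M=I_\M(\unit)$ is a commutative algebra, and $I_\M$ gives a tensor equivalence $\C^*_\M\cong\Z_{L_\M}$; see \cite[Proposition 6.1]{BN} and \cite[\S\S8.8, 8.12]{EGNO}. So $L_\M$ is a division algebra, and $\FPdim L_\M=\FPdim\C$. The \emph{canonical algebra} $L_\C$ is the full center of the regular module category.

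\subsection{Division algebras}
By \cite[Theorem 7.1]{CSZ}, the following conditions on an algebra $R$ in $\C$ are equivalent: $\C_R$ is exact; $R$ has no non-zero nilpotent ideal; $R$ is a finite product of simple algebras. In particular, $\C_R$ is indecomposable and exact when $R$ is a division algebra. Conversely, $\underline{\End}(m)$ is a division algebra for any simple object $m$ of an exact module category.

\begin{lem}\label{lem division}
\begin{enumerate}
\item A subalgebra $K$ of a division algebra $R$ is a division algebra.
\item A non-zero module category with no proper non-zero submodule category is indecomposable and exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $J\subset K$ is a non-zero ideal, then $JR=R$. Hence $J^nR=R$ for all $n$, and $J$ is not nilpotent. So $\C_K$ is exact. It is indecomposable because $\Hom(\unit,K)\subset\Hom(\unit,R)=k$. By (F2), the functor $-\otimes_KR:\C_K\to\C_R$ is exact and faithful. It sends $K$ to a simple object, so $K$ is simple in $\C_K$.

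(2) Write the category as $\C_R$. For a proper ideal $J$, the submodule category $\C_{R/J}$ is non-zero, so it contains $R$. Thus $J=0$, and $R$ is a simple algebra.
\end{proof}

Let $H$ be a commutative division algebra in a braided tensor category $\B$. We make a right module $(W,\rho)$ into a bimodule with left action $\rho\,c_{W,H}^{-1}$. Since $H$ is exact, $\B_H$ is then a tensor category \cite{SY1,CSZ}. The free module functor is a surjective tensor functor, so $\FPdim\B_H=\FPdim\B/\FPdim H$. A module is \emph{local} if $\rho\,c_{H,W}=\rho\,c_{W,H}^{-1}$. The local modules form a braided tensor subcategory $\B_H^0$.

\subsection{Actions of commutative algebras}\label{subsec actions}
Let $H\in\Z$ be a commutative division algebra, and let $\M$ be indecomposable and exact. An \emph{$H$-structure} on $\M$ is an algebra morphism $H\to L_\M$. Such a morphism is injective. By adjunction it amounts to an algebra morphism $\varepsilon:F_\M(H)\to\unit$. Equivalently, it is a natural, associative and unital action $a_m:H\otimes m\to m$ satisfying
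\begin{equation}\label{eq action}
a_{X\otimes m}=(\id_X\otimes a_m)(\sigma^H_X\otimes\id_m),\qquad X\in\C,\ m\in\M.
\end{equation}
Extension of scalars from $H$ to $L_\M$ gives a tensor functor
\[\alpha_\M:\Z_H\to\C^*_\M,\qquad W\mapsto W\otimes_H-,\]
with right adjoint $I_\M$. It sends the free module $V\otimes H$ to $F_\M(V)$, and the multiplication $H\otimes H\to H$ to $\varepsilon$.

Let $\M$ and $\M'$ have $H$-structures $a$ and $a'$. A module functor $\Phi:\M\to\M'$ is \emph{$H$-linear} if $\Phi(a_m)=a'_{\Phi(m)}$ under the isomorphism $\Phi(H\otimes m)\cong H\otimes\Phi(m)$. By \eqref{eq action} and (F2), it suffices to check this on one non-zero object $m$. We write $\Fun^H(\M,\M')$ for the category of $H$-linear functors.

\begin{lem}\label{lem linear}
The $H$-linear functors are closed under direct sums, subquotients, composition, and left and right adjoints. If $\Psi\ne0$ is $H$-linear, and $\Psi\Phi$ or $\Phi\Psi$ is $H$-linear, then $\Phi$ is $H$-linear.
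\end{lem}

\begin{proof}
The difference $d_\Phi=\Phi(a)-a'_\Phi$ is natural in $\Phi$, and subquotients of module functors are computed pointwise. We have $d_{\Psi\Phi}=\Psi(d_\Phi)+d_\Psi\Phi$. The difference for an adjoint of $\Phi$ is, up to sign, the mate of $d_\Phi$. This gives the closure properties. The last claim follows from the formula for $d_{\Psi\Phi}$: by (F2), $\Psi$ is faithful, and every object of its target is a quotient of some $\Psi(m)$.
\end{proof}

So the $H$-linear endofunctors form a tensor subcategory $\Pc^H$ of $\Pc=\C^*_\M$. Under the identification $\Z=\Z(\Pc)$, it consists of the objects $Y$ such that
\begin{equation}\label{eq balanced}
\varepsilon\otimes\id_Y=(\id_Y\otimes\varepsilon)\,\sigma^H_Y .
\end{equation}

\section{Induced module categories}\label{sec induced}

Let $\Pc$ be a tensor category, with canonical algebra $L\in\Z(\Pc)$ and counit $\varepsilon:F(L)\to\unit$. For a tensor subcategory $\B\subset\Pc$, let $L^\B$ be the largest subobject of $L$ on which \eqref{eq balanced} holds for all $Y\in\B$. It is a subalgebra. Part (1) of the next proposition is the correspondence of \cite{DMNO,SY2}. We include a proof of the form that we need.

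\begin{prop}\label{prop galois}
\begin{enumerate}
\item The maps $H\mapsto\Pc^H$ and $\B\mapsto L^\B$ are inverse order-reversing bijections between subalgebras of $L$ and tensor subcategories of $\Pc$. Moreover $\FPdim H\cdot\FPdim\Pc^H=\FPdim\Pc$.
\item Let $H\subset L$ be a subalgebra and $V\in\Z(\Pc)$. Then $F(V)\in\Pc^H$ if and only if $V$ centralizes $H$. For every tensor subcategory $\Q\subset\Z(\Pc)$,
\[\Pc^{L\cap\Q'}=F(\Q).\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Z=\Z(\Pc)$ and $d=\FPdim\Pc$.

(1) The relative center $\Z_\B(\Pc)$ consists of objects of $\Pc$ with a half-braiding against $\B$. It is the dual of $\Pc\boxtimes\B^{\rev}$ with respect to $\Pc$. So it has dimension $d\FPdim\B$, and the forgetful functor $\Z\to\Z_\B(\Pc)$ is surjective. The right adjoint of this functor sends $\unit$ to $L^\B$. By (F1),
\begin{equation}\label{eq dim}
\FPdim L^\B=d/\FPdim\B .
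\end{equation}

Now let $H\subset L$ be a subalgebra. The functor $F$ factors through surjective tensor functors $\Z\to\Z_H\to\Pc$. By (F3), $\Fun_{\Z_H}(\Pc,\Pc)$ is a tensor subcategory of $\Fun_\Z(\Pc,\Pc)=\Pc\boxtimes\Pc^{\rev}$, of dimension $d^2/\FPdim H$. Here $X\boxtimes Y$ acts as $X\otimes-\otimes Y$, with module structure given by the half-braidings with $X$.

This subcategory contains the second factor. We claim that it equals $\B\boxtimes\Pc^{\rev}$, where $\B$ is its intersection with the first factor. Write the first factor as the category of modules over a $k$-algebra $\Lambda$, so that an object $W$ of the product is a $\Lambda$-module in the second factor. Let $J\subset\Lambda$ be its annihilator. Since $\Lambda/J\subset\End(W)$, the object $(\Lambda/J)\boxtimes\unit$ embeds in the product of $W$ with an object of the second factor, namely the dual of the underlying object of $W$. So if $W$ lies in the subcategory, then $\Lambda/J\in\B$ and $W\in\B\boxtimes\Pc^{\rev}$. This proves the claim, and shows that $\FPdim\B=d/\FPdim H$.

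For $X\in\B$, the half-braidings $\sigma^V_X$ are natural for all morphisms between free modules in $\Z_H$. Naturality for the multiplication $H\otimes H\to H$ is \eqref{eq balanced}. Hence $\B\subset\Pc^H$, and $\FPdim\Pc^H\geq d/\FPdim H$. Since $H\subset L^{\Pc^H}$, equation \eqref{eq dim} forces $H=L^{\Pc^H}$ and gives the dimension formula. Finally, for any $\B$ the inclusion $\B\subset\Pc^{L^\B}$ is an equality, by comparing dimensions.

(2) Let $\iota:H\to L$ be the inclusion. Naturality of $\sigma^V$ gives $(\varepsilon\otimes\id_V)c_{V,H}=\id_V\otimes\varepsilon$. So \eqref{eq balanced} for $Y=F(V)$ says that
\[(\varepsilon\otimes\id_V)(\iota\otimes\id_V)(c_{V,H}c_{H,V}-\id)=0.\]
By duality and adjunction, composition with $\varepsilon\otimes\id_V$ is a bijection $\Hom_\Z(U,L\otimes V)\to\Hom_\Pc(U,V)$. Since $\iota$ is injective, the condition means that $c_{V,H}c_{H,V}=\id$. Therefore $L^{F(\Q)}=L\cap\Q'$, and we apply (1).
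\end{proof}

In the rest of this section, $H$ is a commutative division algebra in $\Z=\Z(\C)$.

\begin{prop}\label{prop induction}
Let $\M_0$ be an indecomposable exact $\C$-module category with an $H$-structure, and let $\Sc=(\C^*_{\M_0})^H$. Then
\[\M\mapsto\Fun^H(\M_0,\M),\qquad \N\mapsto\M_0\boxtimes_\Sc\N\]
are inverse bijections between indecomposable exact $\C$-module categories with an $H$-structure, up to $H$-linear equivalence, and indecomposable exact $\Sc$-module categories, up to equivalence. The dual of $\Sc$ with respect to $\Fun^H(\M_0,\M)$ is $(\C^*_\M)^H$.
\end{prop}

\begin{proof}
We first show that $\N=\Fun^H(\M_0,\M)$ is non-zero. Write $\M_0=\C_R$. Composing $a_R$ with the unit of $R$ gives an algebra morphism $f:H\to R$. By \eqref{eq action} and naturality,
\begin{equation}\label{eq central}
a_R=\mu_R(f\otimes\id_R)=\mu_R(\id_R\otimes f)\sigma^H_R ,
\end{equation}
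where $\mu_R$ is the multiplication.

The category $\C_H$ of right $H$-modules in $\C$ is a $\C$-bimodule category, the right action being defined through $\sigma^H$. It is the category of modules over the division algebra $H$ of the dual category $\Z$. By (F3), it is indecomposable and exact over $\C\boxtimes\C^{\rev}$. By (F2), $H$ is therefore a quotient of $X\otimes R\otimes X'$ in $\C_H$, for some $X,X'\in\C$.

Take $0\neq m\in\M$ and apply $-\otimes_Hm$. By \eqref{eq action}, $m$ is a quotient of $X\otimes n$, where
\[n=R\otimes_H(X'\otimes m).\]
Thus $n$ is a non-zero left $R$-module in $\M$. By \eqref{eq action} and \eqref{eq central}, $a_n$ is the action of $H$ on $n$ through $f$. So $-\otimes_Rn:\M_0\to\M$ is a non-zero $H$-linear functor.

Now choose a simple object $\Phi\in\N$, with right adjoint $\Phi^r$, and put $\Pc_0=\C^*_{\M_0}$. By Lemma \ref{lem linear}, $\Phi$ is also simple in the $\Pc_0$-module category $\Fun_\C(\M_0,\M)$. Its internal End is $T=\Phi^r\Phi$, which is thus a division algebra, and $T\in\Sc$. The functors $\Phi^r$, $\Psi\mapsto\Phi^r\Psi$ and $\Theta\mapsto\Phi^r\Theta\Phi$ give equivalences
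\[\M\cong(\M_0)_T,\qquad \Fun_\C(\M_0,\M)\cong(\Pc_0)_T,\qquad \C^*_\M\cong{}_T(\Pc_0)_T .\]
By Lemma \ref{lem linear}, the last two restrict to $\N\cong\Sc_T$ and $(\C^*_\M)^H\cong{}_T\Sc_T$. Hence $\N$ is indecomposable and exact, its dual is as stated, and $\M\cong\M_0\boxtimes_\Sc\N$ by the evaluation functor. The $H$-structure on $\M$ is the one induced from $\M_0$, because $\Phi^r$ is $H$-linear.

Conversely, let $\N=\Sc_T$ for a division algebra $T\in\Sc$. Then $T$ is a division algebra in $\Pc_0$, so $\M=(\M_0)_T$ is indecomposable and exact. Since $T$ is $H$-linear, $a_m$ is a morphism of $T$-modules for every $T$-module $m$. This defines an $H$-structure on $\M$ for which the free and forgetful functors are $H$-linear. The preceding paragraph gives $\Fun^H(\M_0,\M)\cong\Sc_T$.
\end{proof}

Every right ideal $J$ of the algebra $F(H)\in\C$ is two-sided, because $H$ is commutative and $\sigma^H$ is natural. If $J$ is maximal, the \emph{point} $K=F(H)/J$ is thus a division algebra. The category $\C_K$ has an $H$-structure, in which $H$ acts on a module $X$ by $\sigma^H_X$ followed by the right action.

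\begin{defin}
The \emph{inertia category} of $(H,K)$ is the tensor subcategory $\Sc(H,K)=({}_K\C_K)^H$. If $\M$ has an $H$-structure, its \emph{fiber} $\M[K]$ is the subcategory of objects $m$ such that $a_m$ vanishes on $J\otimes m$.
\end{defin}

A module functor $\Phi:\C_K\to\M$ is the same as a left $K$-module $\Phi(K)$ in $\M$. It is $H$-linear exactly when this $K$-action is induced by $a$. Hence $\Phi\mapsto\Phi(K)$ gives equivalences
\[\Fun^H(\C_K,\M)\cong\M[K],\qquad \Sc(H,K)\cong\C_K[K].\]

\begin{corol}\label{cor fibers}
Let $\M$ be indecomposable and exact, with an $H$-structure, and let $\Pc=\C^*_\M$.
\begin{enumerate}
\item For every point $K$, the fiber $\M[K]$ is an invertible $(\Sc(H,K),\Pc^H)$-bimodule category, and $\M\cong\C_K\boxtimes_{\Sc(H,K)}\M[K]$.
\item Every simple object of $\M$ lies in exactly one fiber. The fibers are the minimal non-zero $\Pc^H$-submodule categories of $\M$.
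\item For any points $K,K'$ we have $\M[K]\cong\C_{K'}[K]\boxtimes_{\Sc(H,K')}\M[K']$.
\end{enumerate}
\end{corol}

\begin{proof}
(1) This is Proposition \ref{prop induction} with $\M_0=\C_K$.

(2) For simple $m$, the action $a_m$ corresponds to an algebra morphism $F(H)\to\underline{\End}(m)$. By Lemma \ref{lem division} its image is a division algebra, so its kernel is a maximal right ideal. The corresponding point is the only one whose fiber contains $m$. By (1) and (F2), each fiber is a minimal non-zero $\Pc^H$-submodule category. Any other one contains a simple object, so it meets a fiber and equals it.

(3) Write $\M[K']=\Sc(H,K')_T$, so that $\M=(\C_{K'})_T$. The forgetful functor to $\C_{K'}$ is faithful and $H$-linear. Hence $\M[K]$ is the category of $T$-modules in $\C_{K'}[K]$, which is the stated tensor product.
\end{proof}

\section{Clifford theory for normal subcategories}

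A tensor subcategory $\D\subset\C$ is normal exactly when $\D=F(\Q)$ for some tensor subcategory $\Q\subset\Z$. We may always take $\Q=F^{-1}(\D)$.

\begin{ejem}\label{ex normal}
{\bf 1.} Every tensor subcategory of a braided tensor category is normal. The factors of a Deligne product are normal, since $F$ is surjective. The subcategory $\Vect_\Gamma\subset\Vect_G$ is normal if and only if $\Gamma$ is a normal subgroup. Gradings are treated below.

{\bf 2.} Let $\D\to\C\to\B$ be an exact sequence in the sense of \cite{BN}, and let $I$ be the right adjoint of the second functor. Then $I(\unit)$ lies in $\D$ and lifts to $\Z$, and every object of $\D$ embeds in some $I(\unit)^{\oplus n}$. So $\D$ is normal. This covers $\Rep G$ inside an equivariantization, and the comodules over a normal Hopf subalgebra.
\end{ejem}

\begin{proof}[Proof of Theorem \ref{thm clifford}]
Put $\Q=F^{-1}(\D)$ and $\Pc=\C^*_\M$, so that $A=L_\M\cap\Q'$. By Lemma \ref{lem division}, $A$ is a commutative division algebra. Proposition \ref{prop galois}, applied to $\Pc$, gives
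\[\Pc^A=F_\M(\Q).\]
On the other hand, normality gives $\D=F(\Q)$. An object $V\in\Q$ acts on $\M$ by the same functor through $\C$ and through $\Pc$. Subcategories are closed under subquotients, and both actions are exact. So a subcategory of $\M$ is stable under $\D$ if and only if it is stable under $\Pc^A$.

Part (1) now follows from Corollary \ref{cor fibers}(2) and Lemma \ref{lem division}(2). Part (2) follows from Corollary \ref{cor fibers}(3), together with Corollary \ref{cor fibers}(1) applied to $\C_{K'}$.

For (3), the equivalence $\M\cong\C_K\boxtimes_\Sc\N$ is Corollary \ref{cor fibers}(1). Since $A$ centralizes $\Q$, Proposition \ref{prop galois}(2) gives $F_{\C_K}(\Q)\subset\Sc$. Hence the fiber $\C_K[K]=\Sc$ is stable under $\D$. This action of $\D$ commutes with right multiplication by $\Sc$, so it is given by a tensor functor
\[\D\to\Sc,\qquad X\mapsto X\otimes K.\]
The $\C$-module equivalence above restricts to $\Sc\boxtimes_\Sc\N\cong\N$. Thus $\D$ acts on $\N$ through this functor. The dimension formula is Proposition \ref{prop galois}(1) for ${}_K\C_K$.
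\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
If $\D$ is normal in $\C$, then it is normal in $\C\boxtimes\B$. So (1) implies (2) by Theorem \ref{thm clifford}, with $\kappa=K$. Since $\D$ is a $\D$-constituent of $\C$, (2) implies (3).

Assume (3), so that $\C\cong\K\boxtimes_\Sc\D$ as $\C$-bimodule categories. An $\Sc$-module endofunctor $\Theta$ of $\D$ gives a bimodule endofunctor $\id\boxtimes\Theta$ of $\C$ that extends $\Theta$. This endofunctor is $V\otimes-$ for some $V\in\Z$. Evaluating at $\unit$ gives $F(V)\cong\Theta(\unit)\in\D$. By (F3) and (F2), every object of $\D$ is a quotient of $\Theta(\unit)$ for some $\Theta$. Hence $\D$ is normal.
\end{proof}

\begin{ejem}\label{ex S3}
Let $k=\mathbb C$, $\C=\Vect_{S_3}$ and $\D=\Vect_{S_2}$. Let $\M$ be the module category given by the action of $S_3$ on three points, and let $\N$ be its $\D$-constituent of rank two. Here $\C^*_\M\cong\Rep S_3$. The invertible objects fix each point, and the remaining simple object sends a point to the sum of the other two. So the module endofunctors preserving $\N$ cannot move one point of $\N$ to the other. By the argument just given, $\M$ is not induced from $\N$.
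\end{ejem}

\subsection{Gradings by finite group schemes}
A \emph{faithful grading} of $\C$ by a finite group scheme $G$ is a braided embedding $\Rep G\subset\Z$ lifting the forgetful functor $\Rep G\to\Vect\subset\C$. For a finite group this is the usual notion: $V\in\Rep G$ crosses an object of degree $g$ by the action of $g$.

We have $L_\C\cap\Rep G=\Oc(G)$, and $\varepsilon$ is evaluation at the identity. For a closed subgroup scheme $\Gamma$, put
\[\C_\Gamma=\C^{\Oc(G/\Gamma)}.\]
Write $\C_{g\Gamma}$ for the fiber of $\C$ over the point $g\Gamma$, where $g\in G(k)$. For a finite group these are the usual sums of homogeneous components. By Proposition \ref{prop galois}(2), $\C_e=F((\Rep G)')$ and $F^{-1}(\C_e)=(\Rep G)'$. So $\C_e$ is normal, with $\E=\Rep G$.

\begin{corol}\label{cor schemes}
Let $\C$ be faithfully graded by a finite group scheme $G$. The indecomposable exact $\C$-module categories are exactly the categories $\C\boxtimes_{\C_\Gamma}\N$, where $\Gamma\subset G$ is a closed subgroup scheme and $\N$ is a $\C_\Gamma$-module category that is indecomposable and exact over $\C_e$.

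Two pairs $(\Gamma,\N)$ and $(\Gamma',\N')$ give equivalent module categories if and only if there is $g\in G(k)$ with $\Gamma=g\Gamma'g^{-1}$ and $\N\cong\C_{g\Gamma'}\boxtimes_{\C_{\Gamma'}}\N'$.
\end{corol}

\begin{proof}
Let $A$ be a commutative division algebra in $\Rep G$. Its points are the algebra morphisms $A\to k$. Given one, $-\otimes_Ak$ is a symmetric fiber functor on $(\Rep G)_A$. Hence $(\Rep G)_A=\Rep\Gamma$ for a closed subgroup scheme $\Gamma$, and $A=\Oc(G/\Gamma)$ with its base point. The inertia category is $\C_\Gamma$. By Theorem \ref{thm clifford}, every $\M$ has the stated form.

Conversely, let $(\Gamma,\N)$ be as stated. By Lemma \ref{lem division}(2), $\N$ is exact over $\C_\Gamma$. By Proposition \ref{prop induction}, $\M=\C\boxtimes_{\C_\Gamma}\N$ is indecomposable and exact, with an $\Oc(G/\Gamma)$-structure whose fiber over the base point is $\N$.

We claim that $A_\M=\Oc(G/\Gamma)$. The constituent $\N$ is the fiber over some point of $A_\M$. Taking this as base point, we get $A_\M=\Oc(G/\Gamma_1)$ with $\Gamma_1\subset\Gamma$. Let $X\in\C_\Gamma$ and $0\ne m\in\N$. Then $A_\M$ acts on both $m$ and $X\otimes m$ through this point. By \eqref{eq action}, $X$ satisfies \eqref{eq balanced} for $A_\M$. Thus $\C_\Gamma=\C_{\Gamma_1}$, and $\Gamma=\Gamma_1$ by Proposition \ref{prop galois}.

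An equivalence between two induced module categories therefore gives an isomorphism of $G$-schemes $G/\Gamma'\cong G/\Gamma$ that matches the fibers. It sends some point $g\Gamma'$ to the base point, and Theorem \ref{thm clifford}(2) gives the stated condition. The converse is Theorem \ref{thm clifford}(3) at the point $g\Gamma'$.
\end{proof}

\begin{obs}
Let $\C$ be a fusion category graded by a finite group. The constituents of $\M$ are the categories $\C_{g\Gamma}\boxtimes_{\C_\Gamma}\N\cong\C_g\boxtimes_{\C_e}\N$, so $G$ permutes them transitively. The stabilizer of the equivalence class of $\N$ contains $\Gamma$, and induction in stages gives \cite[Theorem 1.1]{G}.

Theorem \ref{thm clifford} also contains the classical theorem of Clifford. Take $\C=\M=\Rep G$ and $\D=\Rep(G/N)$. Then $A$ is the group algebra $k[N]$, and its points are the $G$-orbits of simple $N$-modules. Part (1) says that a simple $G$-module restricts to a direct sum of simple $N$-modules from one orbit.
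\end{obs}

\section{Classifying indecomposable module categories}

In this section $\E$ is an arbitrary tensor subcategory of $\Z$, and $\T=\E\cap\E'$. We begin by describing the split algebras.

\begin{lem}\label{lem split}
The split algebras are exactly the algebras $A\otimes_OB$, where $A\in\E$ and $B\in\E'$ are commutative division algebras and $O=A\cap\T$ is identified with $B\cap\T$. Moreover $(A\otimes_OB)\cap\E=A$ and $(A\otimes_OB)\cap\E'=B$.
\end{lem}

\begin{proof}
Given $A$, $B$ and $O$, the algebra $A\otimes_OB$ is commutative because $A$ and $B$ centralize each other. For $W\in\E_O$,
\[\Hom_B(W\otimes_OB,B)=\Hom_O(W,B\cap\E)=\Hom_O(W,O).\]
By rigidity, the tensor functor $-\otimes_OB:\E_O\to\Z_B$ is fully faithful. By (F1) it sends $A$ to a division algebra, so $A\otimes_OB$ is a division algebra in $\Z$. Full faithfulness also gives $\Hom_O(W,A\otimes_OB)=\Hom_O(W,A)$, that is, $(A\otimes_OB)\cap\E=A$. The claim for $\E'$ is symmetric.

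Conversely, let $H$ be split, with $A=H\cap\E$, $B=H\cap\E'$ and $O=H\cap\T$. Multiplication $A\otimes_OB\to H$ is surjective. It is injective because its source is a division algebra.
\end{proof}

Fix a split algebra $H$, with $A=H\cap\E$ and $B=H\cap\E'$, so that $\E_H=\E_A^0$. If $\M$ has an $H$-structure, it has an $A$-structure by restriction. Let $\alpha_\M:\E_A\to\C^*_\M$ be the tensor functor $W\mapsto W\otimes_A-$.

\begin{prop}\label{prop alpha}
Let $\M$ be indecomposable and exact, with an $H$-structure, and let $\Pc=\C^*_\M$. Then $\alpha_\M$ maps $\E_H$ to $\Pc^H$. The functor $\alpha_\M:\E_H\to\Pc^H$ is an equivalence if and only if $H=H_\M$ inside $L_\M$.
\end{prop}

\begin{proof}
Write $L=L_\M$ and $\alpha=\alpha_\M$, and identify $\Z$ with $\Z(\Pc)$. By Proposition \ref{prop galois},
\[\Pc^H=\Pc^A\cap\Pc^B,\qquad \alpha(\E_A)=F_\M(\E)=\Pc^{L\cap\E'}\subset\Pc^B.\]

Let $(W,\rho)\in\E_A$, and let $q:F_\M(W)\to\alpha(W)$ be the projection. It satisfies $q\rho=q(\id\otimes\varepsilon)$. By naturality of the half-braidings, condition \eqref{eq balanced} for $A$ and $Y=\alpha(W)$ reads
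\[q\,\rho\,c_{W,A}^{-1}=q\,\rho\,c_{A,W}.\]
The morphism $q$ is adjoint to the unit $W\to I_\M\alpha(W)$, which is injective because $\alpha$ is faithful. Hence $\alpha(W)\in\Pc^A$ if and only if $W$ is local. This proves the first claim.

Next, for $W\in\E_A$,
\[\Hom_\Pc(\alpha(W),\unit)=\Hom_A(W,L)=\Hom_A(W,L\cap\E).\]
The $A$-module $L\cap\E$ is local, since $L$ is commutative. By rigidity and the Yoneda lemma, three conditions are therefore equivalent: $L\cap\E=A$; $\alpha$ is fully faithful on $\E_A$; $\alpha$ is fully faithful on $\E_H$.

Suppose $H=H_\M$. Then $A=L\cap\E$ and $B=L\cap\E'$. So $\alpha$ is an equivalence $\E_A\cong\Pc^B$, and it restricts to an equivalence $\E_H\cong\Pc^A\cap\Pc^B$.

Conversely, suppose that $\alpha:\E_H\to\Pc^H$ is an equivalence. Then $L\cap\E=A$. Applying the case just proved to the split algebra $H_\M$ gives $\Pc^{H_\M}=\alpha(\E_A^0)=\Pc^H$. By Proposition \ref{prop galois}, $H=H_\M$.
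\end{proof}

Let $\Phi:\M_0\to\M$ be $H$-linear and let $W\in\E_H$. The module structure of $\Phi$ descends to an isomorphism
\begin{equation}\label{eq descent}
\Phi(W\otimes_Am)\cong W\otimes_A\Phi(m).
\end{equation}
It is natural in all variables, and compatible with composition of functors and with tensor products in $W$.

For $\M_0=\M$, it is a half-braiding of $\alpha_\M(W)$ with the objects of $(\C^*_\M)^H$. This half-braiding is induced by that of $F_\M(W)$, so on $\alpha_\M(W')$ it is the braiding of $\E_H$. Thus $\alpha_\M$ lifts to a braided functor
\[\tilde\alpha_\M:\E_H\to\Z\big((\C^*_\M)^H\big).\]
If $\alpha_\M$ is an equivalence, then $\tilde\alpha_\M$ is the standard embedding $W\mapsto(W,c_{W,-})$. The functor $\tilde\alpha$ of Theorem \ref{thm classification} is $\tilde\alpha_{\C_K}$.

For general $\M_0$ and $\M$, put $\N=\Fun^H(\M_0,\M)$. By \eqref{eq descent}, $\tilde\alpha_{\M_0}(W)$ and $\tilde\alpha_\M(W)$ act on $\N$ by isomorphic bimodule functors. So the equivalence of centers defined by $\N$ carries $\tilde\alpha_{\M_0}$ to $\tilde\alpha_\M$. In particular,
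\begin{equation}\label{eq transport}
\alpha_\M\cong F_\N\circ\tilde\alpha_{\M_0}.
\end{equation}

Recall that an indecomposable exact module category $\N$ over a braided tensor category $\B$ is \emph{invertible} if the composite $\B\subset\Z(\B)\to\B^*_\N$ is an equivalence. The classes of invertible module categories form the group $\Pic(\B)$; see \cite{DN}.

\begin{proof}[Proof of Theorem \ref{thm classification}]
(1) Put $\Sc=\Sc(H,K)$. Suppose $H_\M\cong H$. By Proposition \ref{prop alpha}, $(\C^*_\M)^H\cong\E_H$. The invertible bimodule category $\M[K]$ then defines an equivalence $\Z(\Sc)\cong\Z(\E_H)$, which carries $\tilde\alpha$ to the standard embedding.

Conversely, let $\Xi:\Z(\Sc)\to\Z(\E_H)$ be such an equivalence. Let $L\in\Z(\Sc)$ be the preimage of the canonical algebra of $\E_H$. It is a commutative division algebra of dimension $\FPdim\E_H=\FPdim\Sc$. Choose a point $R\in\Sc$ of $L$ and put $\N=\Sc_R$. Then $\N$ has an $L$-structure, and the embedding $L\to L_\N$ is an isomorphism by comparing dimensions. Hence
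\[\Sc^*_\N\cong\Z(\Sc)_L\cong\E_H,\]
and under this equivalence $F_\N$ is $\Xi$ followed by the forgetful functor. So $F_\N\circ\tilde\alpha$ is an equivalence. Put $\M=\C_K\boxtimes_\Sc\N$. By \eqref{eq transport} and Propositions \ref{prop induction} and \ref{prop alpha}, $H_\M=H$.

(2) Fix $\M_0$ with $H_{\M_0}=H$, and identify $(\C^*_{\M_0})^H$ with $\E_H$. By Proposition \ref{prop induction}, module categories $\M$ with an $H$-structure correspond to indecomposable exact $\E_H$-module categories $\N$. By \eqref{eq transport}, $\alpha_\M$ is the composite $\E_H\subset\Z(\E_H)\to(\E_H)^*_\N$. By Proposition \ref{prop alpha}, the $H$-structure is an isomorphism onto $H_\M$ if and only if $\N$ is invertible. This identifies the classes of pairs with $\Pic(\E_H)$.

An equivalence $\M\cong\M'$ induces an isomorphism $H_\M\cong H_{\M'}$. So two pairs have equivalent module categories exactly when their classes differ by an automorphism of $H$.
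\end{proof}

\begin{ejem}
Let $k=\mathbb C$, $\C=\Vect_G^\omega$ and $\E=\E'=\Rep G$. The split algebras are the algebras $\Oc(G/\Gamma)$, with $\Sc=\Vect_\Gamma^\omega$ and $\E_H=\Rep\Gamma$. The condition in part (1) is that $\omega|_\Gamma$ be trivial, and $\Pic(\Rep\Gamma)=H^2(\Gamma,k^*)$. We recover Ostrik's classification \cite{O}.

The same theorem applies to every Deligne product $\C_1\boxtimes\C_2$, with $\E=\Z(\C_1)$. It also applies to every braided tensor category $\C$, degenerate or not, with $\E=\C$.
\end{ejem}

\section{Exact factorizations and exact sequences}

An \emph{exact factorization} $\C=\D_1\bullet\D_2$ is a pair of tensor subcategories such that $\otimes:\D_1\boxtimes\D_2\to\C$ is an equivalence of abelian categories \cite{Ge2,BG}. Taking duals shows that the condition is symmetric in $\D_1$ and $\D_2$. It implies $\FPdim\C=\FPdim\D_1\cdot\FPdim\D_2$.

Let $L=L_\C$, with its action $a_X=(\id_X\otimes\varepsilon)\sigma^L_X$. The object $F(L)$ is the end $\int_XX\otimes X^*$, see \cite{Sh}. In other words, $a$ identifies $\Hom_\C(U,F(L))$ with the space of transformations $U\otimes X\to X$ natural in $X\in\C$.

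For a tensor subcategory $\D$, the end $R_\D=\int_{X\in\D}X\otimes X^*$ is a finite limit of objects of $\D$, so it can be computed in $\D$ or in $\C$. It has dimension $\FPdim\D$ and generates $\D_\ad$. Restriction of natural transformations gives a morphism $F(L)\to R_\D$.

\begin{lem}\label{lem product}
Let $\C=\D_1\bullet\D_2$, and put $L_1=L^{\D_2}$ and $L_2=L^{\D_1}$.
\begin{enumerate}
\item The restriction morphism $F(L_i)\to R_{\D_i}$ is an isomorphism.
\item The multiplication $\mu:L_2\otimes L_1\to L$ is an isomorphism.
\item The objects $L_1$ and $L_2$ centralize each other.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_1\in\D_1$ and $X_2\in\D_2$. By \eqref{eq action} and the definition of $L_1$,
\[a_{X_1\otimes X_2}=a_{X_1}\otimes\id_{X_2}\quad\text{on }L_1\otimes X_1\otimes X_2.\]
Every object of $\C$ is a quotient of such a product $X_1\otimes X_2$. So a subobject of $F(L_1)$ that acts by zero on $\D_1$ acts by zero on $\C$, and hence vanishes. Thus $F(L_1)\to R_{\D_1}$ is injective. By Proposition \ref{prop galois}, both objects have dimension $\FPdim\D_1$. The case of $L_2$ is symmetric.

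(2) We use the following consequence of (1) and duality. If $u:U\to Y\otimes L_i$ is a morphism in $\C$, and $(\id_Y\otimes a_X)(u\otimes\id_X)=0$ for all $X\in\D_i$, then $u=0$.

Let $w:U\to L_2\otimes L_1$ be the kernel of $\mu$. The action of $L_2\otimes L_1$ on $X_1\otimes X_2$ is
\[(\id_{X_1}\otimes a_{X_2})\,(\sigma^{L_2}_{X_1}\otimes\id_{X_2})\,(\id_{L_2}\otimes a_{X_1}\otimes\id_{X_2}),\]
and it vanishes on $U$. Let $X_2$ vary. Since $\sigma^{L_2}_{X_1}$ is invertible, we get $(\id_{L_2}\otimes a_{X_1})(w\otimes\id_{X_1})=0$. Now let $X_1$ vary, to get $w=0$. So $\mu$ is injective, and its source and target have the same dimension.

(3) Since $L$ is commutative, $\mu\,c_{L_1,L_2}c_{L_2,L_1}=\mu$. Now cancel $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm factorization}]
Let $\Q_i=\langle L_i\rangle\subset\Z$. By Lemma \ref{lem product}, $\Q_1$ and $\Q_2$ centralize each other, and $F(\Q_i)=(\D_i)_\ad$. For $V_i\in\Q_i$ put
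\[\tau_{V_2,V_1}=\sigma^{V_2}_{V_1}=(\sigma^{V_1}_{V_2})^{-1}:V_2\otimes V_1\to V_1\otimes V_2 .\]
The first expression is natural in $V_1$ for all morphisms of $\C$. The second is natural in $V_2$ for all morphisms of $\C$.

By (F1), every object of $(\D_i)_\ad$ is the cokernel of a morphism in $\C$ between objects coming from $\Q_i$. Since $\otimes$ is exact, $\tau$ extends uniquely to a natural isomorphism
\[\tau_{X_2,X_1}:X_2\otimes X_1\to X_1\otimes X_2,\qquad X_i\in(\D_i)_\ad .\]
It satisfies both hexagon identities, because it does so on objects coming from $\Q_1$ and $\Q_2$. Therefore $\id\otimes\tau\otimes\id$ is a tensor structure on the functor
\[\otimes:(\D_1)_\ad\boxtimes(\D_2)_\ad\to\C.\]
This functor is fully faithful, being a restriction of the equivalence $\D_1\boxtimes\D_2\cong\C$. Its image is the tensor subcategory generated by $F(L_1)$ and $F(L_2)$. Each $L_i$ embeds in $L\cong L_2\otimes L_1$, so the image is $\langle F(L)\rangle=\C_\ad$.

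Finally, let $\T=F^{-1}(\Vect)$. By naturality of half-braidings, $F:\T\to\Vect$ is a braided fiber functor. So $\T=\Rep G$ for a finite group scheme $G$, and $\C$ is faithfully $G$-graded. We have $\C^L=\Vect$, so Proposition \ref{prop galois}(2) gives $\T=\langle L\rangle'$. Hence the trivial component is
\[F(\T')=F(\langle L\rangle)=\C_\ad.\qedhere\]
\end{proof}

\begin{corol}
Let $\A\to\B\to\C\boxtimes\End(\M)$ be an exact sequence of finite tensor categories with respect to an indecomposable exact $\A$-module category $\M$. Then $\B$ is Morita equivalent to a tensor category $\widetilde\B$, faithfully graded by a finite group scheme $G$, with
\[\widetilde\B_e\cong\C_\ad\boxtimes(\A^*_\M)_\ad.\]
The indecomposable exact $\B$-module categories correspond to the conjugacy classes of pairs $(\Gamma,\N)$, where $\Gamma\subset G$ is a closed subgroup scheme and $\N$ is an indecomposable exact module category over this Deligne product, extended to $\widetilde\B_\Gamma$.
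\end{corol}

\begin{proof}
By \cite[Theorem 5.1]{BG}, the dual $\widetilde\B$ of $\B$ with respect to $\C\boxtimes\M$ is an exact factorization $\C\bullet\A^*_\M$. Apply Theorem \ref{thm factorization}, Corollary \ref{cor schemes} and (F3).
\end{proof}

\end{document}
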